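\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,enumerate,hyperref}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\coker}{coker}
\def\A{\mathcal A}
\def\C{\mathcal C}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\O{\mathcal O}
\def\T{\mathcal T}
\def\m{\mathfrak m}
\def\fl{\mathrm{flat}}
\def\one{\mathbf 1}

\begin{document}

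\title{Tannaka duality for flat connections on a noncommutative space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Suijlekom and Winkel proved that flat connections on central bimodules over a differential graded algebra form a Tannakian category, provided that the graded centre has an analytic property called Q. We give a necessary and sufficient condition for this category to be Tannakian with a fibre functor at every point, valid for every differential graded algebra. It is strictly weaker than Q, although Q turns out to be necessary under a completeness assumption. We then go beyond the centre. Over a compact quantum metric space whose algebra is stable under holomorphic functional calculus, flat connections on \emph{all} finitely generated projective modules form a locally finite abelian category, and the dualisable flat bimodules form a tensor category. From the latter we obtain a Hopf algebra, in general noncommutative, which contains the coordinate ring of the fundamental group. For a toric deformation of a manifold $M$ we identify the category of all flat connections with that of representations of $\pi_1(M)$.
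\end{abstract}

\maketitle

\section{Introduction}
On a connected manifold, flat vector bundles correspond to representations of the fundamental group, and Tannaka duality recovers the pro-algebraic completion of the group from the bundles. Since connections make sense over any differential graded algebra (dga) $\Omega\A$, this suggests a way to define fundamental groups in noncommutative geometry. The obstacle is that kernels and cokernels of maps between projective modules need not be projective, so flat connections need not form an abelian category.

Van Suijlekom and Winkel \cite{vSW} overcame this at the price of two restrictions. First, they allow only direct summands of the bimodules $(\Omega\A)^n$, so that their category $\C_\fl(\Omega\A)$ depends only on the graded centre. Second, they assume that the centre lives over a $C^*$-algebra and satisfies an analytic condition, property Q. Their main theorem \cite[Theorem 3.18]{vSW} says that $\C_\fl(\Omega\A)$ is then a neutral Tannakian category, with a fibre functor at every point. The present paper deals with both restrictions.

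In Section \ref{sect:exact} we find the exact hypothesis. For an arbitrary dga, the conclusion just quoted holds if and only if closed central functions are constant and nonzero horizontal sections of flat connections vanish nowhere (Theorem \ref{thm:exact}). This is so whenever the centre has only the obvious constants and no nontrivial finitely generated differential ideal, a condition strictly weaker than Q. On the other hand, if the centre is complete in a natural norm, then $\C_\fl(\Omega\A)$ cannot be Tannakian unless Q holds (Theorem \ref{thm:complete}).

Our main results (Section \ref{sect:nc}) remove the restriction to the centre for compact quantum metric spaces in the sense of Rieffel \cite{Rie}, under standard regularity assumptions. We prove that flat connections on all finitely generated projective right modules form a locally finite abelian category (Theorem \ref{thm:modules}), and that all dualisable flat bimodules form a tensor category (Theorem \ref{thm:bimodules}). The bimodules that are central in degree zero are the comodules of a Hopf algebra, of which the fundamental group of \cite{vSW} accounts for a commutative Hopf subalgebra. The determinants used in \cite{vSW} are not available here. We use instead that for a horizontal matrix $\phi$ the resolvents $\epsilon(\phi^*\phi+\epsilon)^{-1}$ are uniformly Lipschitz, so that compactness forces a spectral gap. Examples show that compactness cannot be weakened to finite diameter, and that the whole tensor category need not come from a Hopf algebra.

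Section \ref{sect:props} takes up the questions on base points, products and derived Morita invariance raised in \cite{vSW}. In Section \ref{sect:ex} we classify the flat connections on all toric noncommutative manifolds.

On the algebraic side the closest earlier result is due to Andr\'e \cite[Th\'eor\`eme II.5.3.2]{And}. He obtains a Tannakian category of connections over a commutative differential ring which is, among other things, noetherian and simple and has projective one-forms; these need not commute with functions. The argument with minors in Section \ref{sect:exact} is classical in that subject. In his introduction Andr\'e also anticipates that certain categories of bimodule connections are representation categories of quantum groups, and Theorem \ref{thm:bimodules} is a result of this kind. For the monoidal category of bimodule connections see \cite{BM}. Ghobadi \cite{Gho1,Gho2} describes such connections as modules over Hopf algebroids, without requiring the underlying modules to be projective. Producing a subbundle as a limit of functions of a positive endomorphism is an idea of Uhlenbeck and Yau \cite{UY}, and norm precompactness is used to produce a projection in \cite[Proposition 4.17]{MR}.

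\subsubsection*{Notation}
Algebras are unital, nonzero and over $\mathbb C$. We write $\Omega\A=\bigoplus_{k\ge0}\Omega^k\A$ for a dga with $\Omega^0\A=\A$, and $Z=Z_g(\Omega\A)$ for its graded centre, with $R=Z^0$. Unit objects are denoted by $\one$, and fgp means finitely generated projective.

\section{Categories of connections}\label{sect:conn}
This section introduces connections on one-sided modules and recalls what we need from \cite{vSW}. The dga is arbitrary.

\subsection{Connections on right modules}
For an fgp right $\A$-module $\E$ put $\Omega\E=\E\otimes_\A\Omega\A$. A \emph{connection} is a linear map $\nabla$ of degree one on $\Omega\E$ with $\nabla(\xi\omega)=\nabla(\xi)\omega+(-1)^{|\xi|}\xi\,d\omega$. It is \emph{flat} if $\nabla^2=0$. A module map is \emph{horizontal} if it intertwines the connections. We write $\M(\Omega\A)$ for the category of connections and horizontal maps, and $\M_\fl(\Omega\A)$ for the full subcategory of flat ones.

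By putting the Grassmann connection on a complement, we can realise every object as a direct summand of some $(\A^n,d+\kappa)$ with $\kappa\in M_n(\Omega^1\A)$. The larger connection need not be flat. A morphism, extended by zero, then becomes a matrix $\phi:(\A^n,d+\kappa)\to(\A^m,d+\kappa')$ with
\begin{equation}\label{eq:hor}
d\phi=\phi\kappa-\kappa'\phi .
\end{equation}

Call a module map $\phi$ \emph{regular} if $\phi\phi^+\phi=\phi$ for some module map $\phi^+$, which need not be horizontal. This is equivalent to the kernel and the image being direct summands, and it is unaffected by extension by zero. The next lemma follows \cite[Lemmas 3.7 and 3.9]{vSW}.

\begin{lemma}\label{lem:regular}
If every morphism of $\M_\fl(\Omega\A)$ is regular, then this category is abelian. Its kernels and cokernels are those of the underlying modules, and its short exact sequences split as sequences of modules. The same holds for $\M(\Omega\A)$.
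\end{lemma}
\begin{proof}
The kernel, image and cokernel of a regular map $\phi$ are fgp, and tensoring them with $\Omega\A$ gives the kernel, image and cokernel of $\phi\otimes1$. Since $\phi\otimes1$ intertwines the connections, these three modules inherit connections, which are flat if the given ones are. They have the required universal properties. The map from coimage to image is bijective and horizontal, hence an isomorphism. Sequences split because all modules are projective.
\end{proof}

\subsection{Central bimodules}
The objects of $\C(\Omega\A)$ are the direct summands of the graded bimodules $(\Omega\A)^n$, with a connection obeying the Leibniz rule on both sides. The flat ones form $\C_\fl(\Omega\A)$. By \cite[Section 2, in particular Theorem 2.14 and Remark 2.15]{vSW}, both are rigid symmetric monoidal categories, and passing to central elements gives monoidal equivalences
\[
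\C(\Omega\A)\simeq\M(Z),\qquad \C_\fl(\Omega\A)\simeq\M_\fl(Z).
\]
We make these identifications in Section \ref{sect:exact}. Thus $\End(\one)$ is the algebra of closed elements of $R$. Every maximal ideal $\m$ of $R$ gives a symmetric monoidal functor $F_\m(\E)=\E/\m\E$ to vector spaces over $R/\m$.

\section{The exact condition for a Tannakian category}\label{sect:exact}
We first characterise, for every dga, when all the $F_\m$ are fibre functors on a Tannakian category. Afterwards we compare the answer with property Q.

\subsection{Horizontal sections and differential ideals}
An ideal $I\subseteq R$ is \emph{differential} if $dI\subseteq IZ^1$. For a section $s$ of an fgp $R$-module $\E$, let $I(s)$ be the ideal of values of linear forms on $s$. Then $s\in\m\E$ if and only if $I(s)\subseteq\m$.

\begin{definition}
Suppose that the closed elements of $R$ are scalars. We say that $\Omega\A$ has
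\begin{itemize}
\item \emph{property U} if $I(s)=R$ for every nonzero horizontal section $s$ of an object of $\M_\fl(Z)$;
\item \emph{property D} if $0$ and $R$ are the only differential ideals of $R$ that are finitely generated as ideals.
\end{itemize}
The condition on closed elements is part of both properties.
\end{definition}

\begin{lemma}\label{lem:ideals}
The finitely generated differential ideals are exactly the ideals $I(s)$, for $s$ a horizontal section of an object of $\M(Z)$. In particular, D implies U.
\end{lemma}
\begin{proof}
Enlarging $\E$ by a direct summand does not change $I(s)$, so we may take $s=(f_1,\dots,f_n)$ in $(R^n,d+\kappa)$. Then $I(s)=(f_1,\dots,f_n)$, and horizontality reads $df_i=-\sum_j\kappa_{ij}f_j$. Such a $\kappa$ exists exactly when the ideal is differential.
\end{proof}

\begin{theorem}\label{thm:exact}
For any dga $\Omega\A$ the following are equivalent.
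\begin{enumerate}[(a)]
\item $\C_\fl(\Omega\A)$ is a neutral Tannakian category over $\mathbb C$, and every $F_\m$ is exact and faithful.
\item $\End(\one)=\mathbb C$, and every $F_\m$ is faithful on $\C_\fl(\Omega\A)$.
\item $\Omega\A$ has property U.
\end{enumerate}
The same equivalences hold for $\C(\Omega\A)$ and property D.
\end{theorem}
\begin{proof}
Clearly (a) implies (b). A horizontal section is a morphism $\one\to\E$, so (b) implies (c).

Assume (c) and let $\phi:\E\to\F$ be a morphism. Each $\bigwedge^k\phi$ is a horizontal section of the flat connection $(\bigwedge^k\E)^\vee\otimes\bigwedge^k\F$. Let $r\ge0$ be maximal with $\bigwedge^r\phi\neq0$. By U, this section vanishes at no maximal ideal. Over each local ring $R_\m$, therefore, $\phi$ is a matrix with an invertible minor of size $r$ whose minors of size $r+1$ are all zero. Row and column operations bring it to the form $\operatorname{diag}(1_r,0)$.

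It follows that $\coker\phi$ is finitely presented and locally free, hence projective. So the image of $\phi$ is a direct summand of $\F$. It is then projective, and the kernel is a direct summand of $\E$. Thus $\phi$ is regular. By Lemma \ref{lem:regular} the category is abelian and $F_\m$ is exact. As $F_\m(\phi)$ has rank $r$, the functor is also faithful. So the category is Tannakian.

If $R$ has a character, the corresponding $F_\m$ is a neutral fibre functor. Otherwise we use Deligne's theorem that a Tannakian category over an algebraically closed field is neutral \cite[Section 6.4]{Cou}. For $\C(\Omega\A)$, omit flatness throughout and use Lemma \ref{lem:ideals}.
\end{proof}

Under property U, each character $p$ of $R$ gives an affine group scheme $\pi^1(\Omega\A,p)$, the tensor automorphisms of $F_{\ker p}$. This extends \cite[Definition 3.19]{vSW}.

\subsection{Comparison with property Q}
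In this subsection we work in the setting of \cite{vSW}. Thus $Z$ is a $*$-dga, and $R$ is a dense $*$-subalgebra of $C(X)$, for a compact Hausdorff space $X$, in which every element without zeros is invertible. An ideal with no common zero contains an invertible element $\sum f_i^*f_i$. So the maximal ideals of $R$ are the points of $X$, and Theorem \ref{thm:exact}(a) is precisely the conclusion of \cite[Lemma 3.17 and Theorem 3.18]{vSW}.

\emph{Property Q} says that an element $a\ge0$ of $R$ is zero or invertible whenever
\begin{equation}\label{eq:Q}
da=\sum_{i=1}^sa_i\omega_i\qquad\text{with } a_i\in R,\quad |a_i|\le a,\quad \omega_i\in Z^1.
\end{equation}

\begin{proposition}\label{prop:QD}
Property Q implies property D. The converse is false, even when $R$ is stable under holomorphic functional calculus.
\end{proposition}
\begin{proof}
Let $I=(f_1,\dots,f_n)$ with $df_i=\sum_jf_j\omega_{ij}$, and put $a=\sum_if_i^*f_i\in I$. Then
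\[
da=\sum_{i,j}\big(f_i^*f_j\,\omega_{ij}+f_if_j^*\,\omega_{ij}^*\big),\qquad |f_i^*f_j|\le a.
\]
So $a$ is zero or invertible, and $I$ is $0$ or $R$. If $df=0$ and $x\in X$, then $f-f(x)$ generates a proper differential ideal, so $f$ is constant. The counterexample is in the appendix.
\end{proof}

The counterexample is not complete in the following sense, and no counterexample can be.

\begin{definition}
We call $Z$ \emph{complete} if $Z^1$ has a norm with $\|a\omega\|\le\|a\|\|\omega\|$ for which the closed one-forms are a Banach space, and $R$ is a Banach algebra under $\|a\|+\|da\|$.
\end{definition}

For instance, given a flow on $X$, take for $R$ the functions that are $C^1$ along the flow, with $Z^1=C(X)\,dt$ and no higher forms.

\begin{theorem}\label{thm:complete}
If $Z$ is complete, then each of the properties Q, D and U is equivalent to $\C_\fl(\Omega\A)$ being abelian with $\End(\one)=\mathbb C$.
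\end{theorem}
\begin{proof}
By the results above it suffices to derive Q from the last condition. Suppose that $a\geq 0$ satisfies \eqref{eq:Q} and is neither zero nor invertible. Put $\epsilon_n=2^{-n}$ and
\[
u_N=\sum_{n=1}^N\frac1n\,\frac{\epsilon_n}{a+\epsilon_n}\in R,\qquad\text{so that}\qquad
du_N=-\sum_{i=1}^s\Big(\sum_{n=1}^N\frac1n\,\frac{\epsilon_na_i}{(a+\epsilon_n)^2}\Big)\omega_i .
\]
For $t>0$ we have $\sum_n\epsilon_nt/(t+\epsilon_n)^2\le\sum_n\min(t/\epsilon_n,\epsilon_n/t)\le4$. Hence
\[
\|du_{N'}-du_N\|\le\frac4N\sum_i\|\omega_i\|\qquad(N'>N),
\]
and $du_N$ converges to a closed form $\omega$.

The functions $b_N=\exp(-u_N)\in R$ decrease pointwise to a function $b$. Where $a>0$ the sequence $u_N$ converges locally uniformly, so $b$ is positive and continuous there. Where $a=0$ we have $u_N\to\infty$, so $b=0$; continuity at these points follows from $0\le b\le b_N$. By Dini's theorem $b_N\to b$ uniformly. Since $db_N=-b_N\,du_N$, the sequence is Cauchy in $R$. Thus $b\in R$ and $db=-b\omega$.

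So $b$ is a nonzero morphism from $\one$ to the flat connection $(R,d+\omega)$, and it is not an isomorphism. But in a rigid abelian symmetric monoidal category in which $\End(\one)$ is a field, the unit is simple \cite[Proposition 1.17]{DM}. Hence so is every invertible object, such as $(R,d+\omega)$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:sl2}
For a general dga, Theorem \ref{thm:exact}(a) must mention the functors $F_\m$. Take the Chevalley--Eilenberg algebra of $\mathfrak{sl}_2$ acting on $R=\mathbb C[x,y]$. The tautological section of $R\otimes\mathbb C^2$ is horizontal and vanishes at the origin, so U fails. Nevertheless the category is abelian, with $\End(\one)=\mathbb C$. Indeed, kernels are reflexive and hence projective, and cokernels are obtained from them by duality. Morphisms have constant rank off the origin, so the map from coimage to image is invertible in codimension one, and therefore invertible.
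\end{remark}

\section{Beyond the graded centre}\label{sect:nc}
We now turn to modules and bimodules that do not come from the centre. Commutative algebra gives no information about these, and compactness takes its place.

\subsection{Abelianness for right modules}
\begin{definition}\label{def:compact}
A dga $\Omega\A$ is \emph{compact} if the following hold.
\begin{enumerate}[(i)]
\item $\A$ is a dense $*$-subalgebra of a unital $C^*$-algebra $A$, and each $M_n(\A)$ is stable under holomorphic functional calculus.
\item Each $\Omega^k\A$ has an antilinear involution with $(a\omega b)^*=b^*\omega^*a^*$, and $d(a^*)=(da)^*$, for $a,b\in\A$.
\item $\Omega^1\A$ has a norm with $\|a\omega b\|\le\|a\|\|\omega\|\|b\|$.
\item The set $\{a\in\A:\|a\|\le1,\ \|da\|\le1\}$ is totally bounded in $A$, and the closed elements of $\A$ are scalars.
\end{enumerate}
\end{definition}

Conditions (ii) and (iii) hold for Connes' forms of a spectral triple, and for Fr\'echet algebras it suffices to check (i) with $n=1$ \cite{Sch}. Condition (iv) holds for every quantum metric dga in the sense of \cite{vSW}, that is, whenever the distance defined by $\|da\|$ metrises the weak-$*$ topology on the state space. Total boundedness is then the Arzel\`a--Ascoli theorem on the state space. Since that space is connected, all distances are finite, which forces closed elements to be scalars.

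For a matrix $\kappa$ of one-forms and matrices $x,y$ over $\A$, every entry of $x\kappa y$ has norm at most $\|x\|\|y\|\sum_{i,j}\|\kappa_{ij}\|$. We use this together with the following consequence of (iv):
\begin{itemize}
\item[$(*)$] a bounded set of matrices over $\A$ of fixed size, whose differentials have uniformly bounded entries, is totally bounded.
\end{itemize}

\begin{proposition}\label{prop:gap}
Let $\Omega\A$ be compact and let $\phi$ satisfy \eqref{eq:hor}. Then $0$ is not an accumulation point of the spectrum of $b=\phi^*\phi$. If $P$ is the spectral projection of $b$ at $0$, then $\phi^+=(b+P)^{-1}\phi^*$ has entries in $\A$ and $\phi\phi^+\phi=\phi$.
\end{proposition}
\begin{proof}
Taking adjoints in \eqref{eq:hor} gives $d\phi^*=\kappa^*\phi^*-\phi^*\kappa'^*$, and so
\[
db=\kappa^*b+b\kappa-\phi^*(\kappa'+\kappa'^*)\phi .
\]
For $\epsilon>0$ put $r_\epsilon=\epsilon(b+\epsilon)^{-1}$ and $s_\epsilon=\sqrt\epsilon\,\phi(b+\epsilon)^{-1}$. Then $0\le r_\epsilon\le1$, and $s_\epsilon^*s_\epsilon=\epsilon b(b+\epsilon)^{-2}\le\frac14$. Moreover,
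\begin{align*}
dr_\epsilon&=-\epsilon(b+\epsilon)^{-1}(db)(b+\epsilon)^{-1}\\
&=-r_\epsilon\kappa^*(1-r_\epsilon)-(1-r_\epsilon)\kappa r_\epsilon+s_\epsilon^*(\kappa'+\kappa'^*)s_\epsilon .
\end{align*}
The entries of the right-hand side are bounded independently of $\epsilon$. By $(*)$, $r_\epsilon$ converges in norm along some sequence $\epsilon\to0$. Along this sequence the functions $\epsilon/(t+\epsilon)$ converge uniformly on the spectrum of $b$. Their pointwise limit is the indicator function of $\{0\}$, which is therefore continuous on the spectrum. This proves the first claim.

By (i), $P$ and $(b+P)^{-1}$ lie in $M_n(\A)$. From $PbP=0$ we get $\phi P=0$. Hence $\phi\phi^+\phi=\phi(b+P)^{-1}b=\phi(1-P)=\phi$.
\end{proof}

An abelian category is \emph{locally finite} if its spaces of morphisms are finite-dimensional and its objects have finite length.

\begin{theorem}\label{thm:modules}
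For a compact dga, $\M(\Omega\A)$ and $\M_\fl(\Omega\A)$ are locally finite abelian categories, with the kernels and cokernels of the underlying modules. In particular, $\M_\fl(\Omega\A)$ is equivalent to the category of finite-dimensional comodules over a coalgebra.
\end{theorem}
\begin{proof}
Both categories are abelian by Proposition \ref{prop:gap} and Lemma \ref{lem:regular}. For fixed $\kappa,\kappa'$, the unit ball in the space of solutions of \eqref{eq:hor} is totally bounded by $(*)$. So this space is finite-dimensional.

To bound lengths it suffices to consider $(\A^n,d+\kappa)$. A subobject is a direct summand of the module, hence the range of an idempotent $e\in M_n(\A)$. It is also the range of the self-adjoint projection
\[
P=ee^*\big(1+(e-e^*)(e^*-e)\big)^{-1}\in M_n(\A).
\]
Stability under the connection means that $(1-P)\,dP=-(1-P)\kappa P$. Taking adjoints and using $P\,dP=(dP)(1-P)$, we find
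\[
dP=-(1-P)\kappa P-P\kappa^*(1-P).
\]
By $(*)$, the projections of all subobjects form a totally bounded set. Distinct projections in a chain are at distance one, so the lengths of chains are bounded.

The last assertion is Takeuchi's theorem \cite[Theorem 1.9.15]{EGNO}: an essentially small locally finite abelian category over $\mathbb C$ is the category of finite-dimensional comodules over a pointed coalgebra.
\end{proof}

\begin{remark}
The conclusion is optimal, because every nonzero such category occurs. Let $C$ be a coalgebra with a grouplike element $g$, and let $\bar C$ be the kernel of the counit. Take the cobar construction: the tensor algebra on $\bar C$ in degree one, with $dc=g\otimes c+c\otimes g-\Delta c$. Here $\A=\mathbb C$, so any norm and any conjugations make this dga compact. A map $\nabla:V\to V\otimes\bar C$ is flat exactly when $v\mapsto v\otimes g+\nabla v$ is a coaction.
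\end{remark}

\begin{example}\label{ex:diameter}
For the centre, finite diameter already implies Q, as the proof of \cite[Lemma 3.6]{vSW} shows. It does not suffice for Theorem \ref{thm:modules}. Let $\A=C[0,1]$ and $\Omega^1\A=C([0,1]^2)$, with no higher forms, and set
\[
(a\omega b)(x,y)=a(x)\omega(x,y)b(y),\qquad da(x,y)=a(y)-a(x),\qquad \omega^*(x,y)=-\overline{\omega(y,x)}.
\]
With the supremum norm, all of Definition \ref{def:compact} holds except total boundedness, and states are at distance at most one. Every endomorphism of the module $\A$ is horizontal for the flat connection $(\nabla a)(x,y)=-a(x)$. Multiplication by the coordinate function is both a monomorphism and an epimorphism, but is not invertible. So $\M_\fl(\Omega\A)$ is not abelian.
\end{example}

\subsection{Bimodules and a Hopf algebra}
Graded $\Omega\A$-bimodules with a flat connection obeying both Leibniz rules are the same as dg bimodules. They form an abelian monoidal category under $\otimes_{\Omega\A}$. Call a dg bimodule $X$ \emph{finite} if $X^0$ is fgp both as a left and as a right $\A$-module, and the multiplication maps
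\[
X^0\otimes_\A\Omega\A\longrightarrow X\longleftarrow\Omega\A\otimes_\A X^0
\]
are bijective. Tensor products of finite dg bimodules are finite.

For finite $X$, the right-linear maps $X\to\Omega\A$ form a dg bimodule $X^\vee$, and the left-linear maps form a dg bimodule ${}^\vee X$. These are the two duals of $X$. For instance, the coevaluation for $X^\vee$ is the left action $\Omega\A\to\End_{\Omega\A}(X)\cong X\otimes_{\Omega\A}X^\vee$.

\begin{definition}
Let $\T(\Omega\A)$ be the category of finite dg bimodules all of whose iterated left and right duals are finite. Let $\T_0(\Omega\A)$ be the full subcategory of those $X$ for which $X^0$ is a direct summand of some $\A^n$ as an $\A$-bimodule.
\end{definition}

So $\T(\Omega\A)$ is the largest rigid monoidal category of finite dg bimodules. In $\T_0(\Omega\A)$ we require $X^0$ to be generated by elements commuting with $\A$, but they need not commute with forms. As in \cite{EGNO}, a \emph{tensor category} is a locally finite abelian rigid monoidal category with $\End(\one)=\mathbb C$. No symmetry is assumed.

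\begin{theorem}\label{thm:bimodules}
Let $\Omega\A$ be a compact dga.
\begin{enumerate}[(a)]
\item $\T(\Omega\A)$ and $\T_0(\Omega\A)$ are tensor categories, with the kernels and cokernels of the underlying bimodules.
\item Every character $p$ of the centre $Z(\A)$ of $\A$ gives a monoidal equivalence of $\T_0(\Omega\A)$ with the category of finite-dimensional comodules over a Hopf algebra $H_p$.
\item $\C_\fl(\Omega\A)$ is a full monoidal subcategory of $\T_0(\Omega\A)$, closed under subquotients. The coordinate ring of $\pi^1(\Omega\A,p|_R)$ is a Hopf subalgebra of $H_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Both categories are closed under direct sums, tensor products and duals, and $\End(\one)=\mathbb C$ by (iv). Let $f:X\to Y$ be a morphism of finite dg bimodules. By Proposition \ref{prop:gap}, $f^0$ is regular as a map of right modules. The opposite dga is compact too, so $f^0$ is also regular as a map of left modules. As in Lemma \ref{lem:regular}, $\ker f$ and $\coker f$ are finite. Regularity also gives
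\[
(\ker f)^\vee\cong\coker(f^\vee),\qquad(\coker f)^\vee\cong\ker(f^\vee),
\]
and likewise for the other dual. If $f$ is in $\T(\Omega\A)$, then so are $f^\vee$ and ${}^\vee f$. By induction, all iterated duals of $\ker f$ and $\coker f$ are finite. So $\T(\Omega\A)$ is abelian. It is locally finite because the forgetful functor to $\M_\fl(\Omega\A)$ is exact and faithful.

If $f$ is in $\T_0(\Omega\A)$, then $f^0$ extends by zero to a horizontal matrix $\phi$ with entries in $Z(\A)$. The matrix $\phi^+$ of Proposition \ref{prop:gap} is built from $\phi$ and $\phi^*$ by functional calculus, so it also has central entries. Hence $f^0$ is regular as a map of bimodules, and $\ker f$ and $\coker f$ lie in $\T_0(\Omega\A)$.

(b) Taking central elements $\E\mapsto\E^c$ is a monoidal equivalence from direct summands of the bimodules $\A^n$ to fgp $Z(\A)$-modules. So
\[
F_p(X)=(X^0)^c\otimes_{Z(\A),p}\mathbb C
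\]
is a monoidal functor. It is exact, since we have just seen that short exact sequences split in degree zero as sequences of bimodules. The unit of a tensor category is simple \cite[Theorem 4.3.8]{EGNO}, so for $X\ne0$ the coevaluation $\one\to X\otimes X^\vee$ is a monomorphism. Hence $F_p(X)\neq0$, and $F_p$ is faithful. A tensor category with an exact faithful monoidal functor to vector spaces is the category of finite-dimensional comodules over a Hopf algebra, the coend of the functor \cite[Theorem 5.4.1]{EGNO}.

(c) The objects of $\C_\fl(\Omega\A)$ are finite \cite[Lemma 2.4]{vSW}, and the category is rigid, so it lies in $\T_0(\Omega\A)$. Let $X\subseteq(\Omega\A)^n$ be one of its objects and let $Y$ be a subobject of $X$ in $\T(\Omega\A)$. As in the proof of Theorem \ref{thm:modules}, $Y=P(\Omega\A)^n$ for a self-adjoint projection $P\in M_n(\A)$. Since $Y$ is a left submodule, $(1-P)\omega P=0$ for all $\omega\in\Omega\A$. Taking adjoints gives $P\omega(1-P)=0$ for all $\omega$. So $P$ has entries in $R$, and $Y$ is a direct summand of the bimodule $(\Omega\A)^n$, hence of $X$. Thus $Y$ and $X/Y$ belong to $\C_\fl(\Omega\A)$.

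On this subcategory $F_p$ is the fibre functor at $p|_R$. A full subcategory closed under sums and subquotients corresponds to a subcoalgebra of $H_p$. Closure under tensor products and duals makes it a Hopf subalgebra.
\end{proof}

\begin{example}
The Hopf algebra can be noncommutative while $\pi^1$ is trivial. Let $\Omega\A$ be the universal dga of $\A=M_2(\mathbb C)$, which is compact. As a graded algebra it is the tensor product of $\A$ with a free algebra on three generators. So $Z=\mathbb C$ and $\pi^1$ is trivial.

Each automorphism $\alpha$ of $\A$ extends to $\Omega\A$. Twisting the left action by it gives an invertible object ${}_\alpha\Omega\A$, which lies in $\T_0(\Omega\A)$ because $\alpha$ is inner. A morphism ${}_\alpha\Omega\A\to{}_\beta\Omega\A$ is multiplication by a closed element of $\A$, hence by a scalar, so it vanishes unless $\alpha=\beta$. Therefore $H_p$ contains the group algebra of the discrete group $\mathrm{PGL}_2(\mathbb C)$.
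\end{example}

\begin{example}\label{ex:circle}
Part (b) fails for $\T(\Omega\A)$, already on the circle $\mathbb R/\mathbb Z$. Let $X$ consist of the forms on $\mathbb R$ with $f(t+1)=-f(t)$, with connection $d$, the usual right action, and left action $(a\cdot f)(t)=a(t+\frac12)f(t)$. Then
\[
m:X\otimes X\to\one,\qquad m(f\otimes g)(t)=f(t+\tfrac12)g(t),
\]
is an isomorphism, so $X$ lies in $\T(\Omega\A)$. We have
\[
(m\otimes1)(f\otimes g\otimes h)(t)=f(t+1)g(t+\tfrac12)h(t)=-(1\otimes m)(f\otimes g\otimes h)(t).
\]
A linear monoidal functor to vector spaces would send $X$ to a line, for which $m\otimes1=1\otimes m$. So there is no such functor. The sign is the familiar nontrivial $3$-cocycle on $\mathbb Z/2$.
\end{example}

\section{Three questions on the fundamental group}\label{sect:props}
We return to the group $\pi^1$ and to the questions left open in \cite[Sections 4.1 and 6]{vSW}.

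\subsection{Base points}
In \cite[Proposition 4.1]{vSW} the two base points have to be joined by a smooth path. A general theorem makes this unnecessary.

\begin{corollary}
If $\Omega\A$ has property U, then $\pi^1(\Omega\A,p)\cong\pi^1(\Omega\A,q)$ for any two characters $p,q$ of $R$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:exact} both characters give neutral fibre functors. Any two such functors on a Tannakian category over an algebraically closed field are isomorphic. This is due to Deligne; see \cite[Corollary 1.2]{Wib}.
\end{proof}

\subsection{Derived Morita equivalence and products}
\begin{proposition}
The group $\pi^1$ is not a derived Morita invariant, and it does not take algebraic tensor products of dga's to products.
\end{proposition}
\begin{proof}
The inclusion $\mathbb C\to\Omega(\mathbb{RP}^2)$ is a quasi-isomorphism, so the two dga's have equivalent derived categories. Their fundamental groups are $1$ and $\mathbb Z/2$.

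For products, let $\O$ be the algebra of real-analytic complex functions on $[0,1]$ and let $\Omega=\O\oplus\O\,dx$. The derivatives of a nonzero element of $\O$ have no common zero, so $\O$ has no nontrivial differential ideal. Linear differential equations over $\O$ have a full set of solutions in $\O$, so $\pi^1(\Omega)$ is trivial.

Let $I\neq0$ be a differential ideal of $\O\otimes\O$, and choose a nonzero $\sum_{i=1}^nf_i\otimes g_i\in I$ with $n$ minimal. With the $g_i$ fixed, the possible $f_1$ form a nonzero differential ideal of $\O$, so we may take $f_1=1$. Applying $\partial_x$ and using minimality shows that all $f_i$ are constant. So $I$ contains some $1\otimes g\ne0$, and hence $1$. Thus $\Omega\otimes\Omega$ has property D.

The flat connection $d-d(xy)$ is trivial only if $e^{xy}\in\O\otimes\O$. But $e^{xy}$ is not even a quotient of two such elements, with a denominator that has no zeros. Otherwise all the functions $x\mapsto e^{cx}$, $c\in[0,1]$, would lie in one finitely generated field, whereas they are algebraically independent for rationally independent $c$. Hence $\pi^1(\Omega\otimes\Omega)$ is nontrivial.
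\end{proof}

The last argument still applies after inverting the elements of $\O\otimes\O$ without zeros. This gives a quantum metric dga within the setting of \cite{vSW}.

\section{Examples: toric noncommutative manifolds}\label{sect:ex}
Here we compute the category of Theorem \ref{thm:modules} for the deformations of \cite{CL,CD}.

Let $M$ be a closed connected manifold with a smooth action $\sigma$ of $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, and let $\Theta$ be a real skew-symmetric matrix. The dga $\Omega M_\Theta$ is the Fr\'echet space $\Omega M$ with its usual differential, in which the product of forms of weights $r,s\in\mathbb Z^n$ is multiplied by $\tau(r,s)=e^{\pi ir^t\Theta s}$. Equivalently, it consists of the smooth equivariant forms on $M$ with values in the $C^*$-algebra $A_\Theta$ of the noncommutative torus. We write $\A$ for its degree zero part.

\begin{lemma}[{cf.\ \cite{Li}}]
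The dga $\Omega M_\Theta$ is compact.
\end{lemma}
\begin{proof}
Use the second description. Functional calculus preserves smoothness and equivariance, which gives (i). For (ii) take pointwise adjoints, and for (iii) the supremum over unit tangent vectors in some Riemannian metric.

The maps $a:M\to A_\Theta$ with $\|a\|,\|da\|\le1$ are equicontinuous. By equivariance, their values are uniformly Lipschitz for the torus action on $A_\Theta$. So these values are uniformly approximated by their Fej\'er means and lie in a compact set. Now apply the Arzel\`a--Ascoli theorem. Finally, a constant equivariant map is a scalar.
\end{proof}

\begin{theorem}\label{thm:toric}
For every $\Theta$, the category $\M_\fl(\Omega M_\Theta)$ is equivalent to the category $\Rep\pi_1(M)$ of finite-dimensional representations of $\pi_1(M)$.
\end{theorem}
\begin{proof}
We equip each flat connection with a canonical torus action and then undo the deformation.

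\emph{Step 1: lifting the flows.} Let $\iota_j$ be contraction with the $j$-th generating vector field. It preserves weights, so it is a graded derivation of $\Omega M_\Theta$. The derivations $\delta_j=d\iota_j+\iota_jd$ generate $\sigma$. For a flat connection $(\E,\nabla)$, let $\iota_j$ act on the second factor of $\Omega\E$ and put $L_j=\nabla\iota_j+\iota_j\nabla$. By flatness, $L_j$ commutes with $\nabla$. The commutator $[L_j,\iota_k]$ is graded linear over $\Omega M_\Theta$ and has degree $-1$, so it vanishes. Hence the $L_j$ commute with each other.

Realise $\E$ as a direct summand of $(\A^N,d+\kappa)$, where $L_j=\delta_j+\iota_j\kappa$ with $\iota_j\kappa\in M_N(\A)$. The Dyson series for this perturbation of $\delta_j$ converges in every $C^k$-norm. It gives a smooth one-parameter group $U_j(t)$ with generator $L_j$, covering the $j$-th circle action. A continuous operator that intertwines generators also intertwines the groups. So the $U_j(t)$ preserve $\Omega\E$, and there they commute with $\nabla$, with each other and with all horizontal maps.

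\emph{Step 2: removing the monodromy.} The operator $U_j(1)$ is an invertible element of $\End(\E,\nabla)$, which is finite-dimensional by Theorem \ref{thm:modules}. It therefore has a unique logarithm $N_j$ with spectrum in the strip $S=\{0\le\operatorname{Im}z<2\pi\}$. This logarithm is a polynomial in $U_j(1)$, and horizontal maps intertwine the $N_j$. Then
\[
V(t)=\prod_jU_j(t_j)e^{-t_jN_j}
\]
is a smooth action of $\mathbb T^n$ which covers $\sigma$ and commutes with $\nabla$. Every horizontal map is equivariant for it.

Conversely, let $V$ be any smooth action that covers $\sigma$ and commutes with $\nabla$, with generators $\dot V_j$. It commutes with $\iota_j$ and hence with $L_j$. So $L_j-\dot V_j$ is a horizontal endomorphism with exponential $U_j(1)$. If its spectrum lies in $S$, it equals $N_j$. Thus $\M_\fl(\Omega M_\Theta)$ is equivalent to the category $\N_\Theta$ of triples $(\E,\nabla,V)$ satisfying this spectral condition, with equivariant horizontal maps as morphisms.

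\emph{Step 3: undoing the deformation.} We use the deformation of equivariant modules from \cite{CD}. Generating tuples of $\E$ form an open set, so $\E$ has finitely many generators that are weight vectors. Averaging a splitting makes $\E$ an equivariant direct summand of $W\otimes\A$, for a finite-dimensional representation $W$ of $\mathbb T^n$.

On $\Omega\E$, multiply the product of a vector of weight $r$ and a form of weight $s$ by $\tau(r,s)^{-1}$. Fourier series converge rapidly, so this defines a module over the undeformed algebra $\Omega M$. The operation preserves equivariant module maps and turns $W\otimes\Omega M_\Theta$ into the free module on $W$. Hence it turns $\Omega\E$ into the forms with values in an equivariant vector bundle.

The operators $\nabla$, $\iota_j$ and $V$ on the underlying space are left unchanged. They preserve weights, so they obey the same product rules as before. In particular $\iota_j$, which is determined by its product rule, is still contraction, and $L_j-\dot V_j$ is unchanged. We obtain a functor $\N_\Theta\to\N_0$, whose inverse is given by using $\tau$ in place of $\tau^{-1}$. Finally, Steps 1 and 2 for $\Theta=0$ give $\N_0\simeq\M_\fl(\Omega M)\simeq\Rep\pi_1(M)$.
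\end{proof}

\begin{remark}
For a noncommutative torus we get $\Rep\mathbb Z^n$. This is consistent with the moduli spaces of unitary connections found in \cite{CR,NS}. By contrast, $\pi^1$ is the algebraic hull of $\mathbb Z^n+\Theta\mathbb Z^n$ \cite[Section 5.2]{vSW}. So the central bimodules detect the deformation parameter, while the category of all flat connections is independent of it.
\end{remark}

\section{Conclusion and outlook}
We have determined when flat connections on central bimodules form a Tannakian category with a fibre functor at every point. For compact dga's we have shown that abelianness and local finiteness hold with no reference to the centre. The following questions remain open.
\begin{enumerate}
\item Which dga's have a Tannakian category $\C_\fl(\Omega\A)$ but fail property U? There are none with complete centre, but Remark \ref{rem:sl2} gives an incomplete one.
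\item Can stability under holomorphic functional calculus be weakened to stability under inverses in Theorem \ref{thm:modules}?
\item Does $\pi^1$ respect suitably completed tensor products of compact dga's?
\end{enumerate}

\appendix
\section{A dga with property D but not property Q}
We finish the proof of Proposition \ref{prop:QD}. Choose a real smooth function $g$ on $[0,\infty)$, with all derivatives bounded and $|g|,|g'|\le1$, which has the following property. For each $n$, the set of limit points of $(g,g',\dots,g^{(n)})(t)$ as $t\to\infty$ has nonempty interior in $\mathbb R^{n+1}$. To construct $g$, fix a small $\delta>0$ and list the polynomials $\sum c_jt^j/j!$ with rational $|c_j|\le\delta$, each infinitely often. Multiply them by a fixed cutoff function, equal to $1$ near $0$ and supported in $(-\frac12,\frac12)$, and translate the $k$-th one to the integer $k$.

Put $y=e^{-t}(3+g)$. Then $y>0$, $y'<0$ and $|y'|\le3y$, and all derivatives of $y$ tend to zero. Let $K_n\subset\mathbb R^{n+1}$ be the compact arc traced by $(y,\dots,y^{(n)})$ on $X=[0,\infty]$. Let $R$ consist of the functions $F(y,\dots,y^{(n)})$, where $n$ is arbitrary and $F$ is holomorphic near $K_n$. This is a $*$-subalgebra of $C(X)$, stable under holomorphic functional calculus. It is dense because $y$ separates points. Set $Z=R\oplus R\,dt$, with $df=f'dt$. Its closed functions are the constants.

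Property Q fails, since $dy=(y'/3)(3\,dt)$ while $y$ is nonzero and vanishes at $\infty$.

To prove D, we first show that $F(y,\dots,y^{(n)})=0$ forces $F=0$ near $K_n$. Write $(y,\dots,y^{(n)})=e^{-t}v(t)$. The vector $v$ is an invertible affine function of $(g,\dots,g^{(n)})$, so it is bounded and its limit set has nonempty interior. Suppose the Taylor series of $F$ at $0$ is nonzero, with lowest homogeneous part $F_k$ of degree $k$. Then
\[
0=e^{kt}F(e^{-t}v(t))=F_k(v(t))+O(e^{-t}),
\]
so $F_k$ vanishes on an open subset of $\mathbb R^{n+1}$, which is absurd. Thus $F$ vanishes near $0$, and so near the connected set $K_n$.

It follows that the partial derivatives $\partial_j=\partial/\partial y^{(j)}$ are well-defined derivations of $R$. They satisfy $[\partial_{j+1},d/dt]=\partial_j$. Let $I$ be a finitely generated differential ideal. For large $j$ the derivation $\partial_j$ kills the generators, so it preserves $I$. By descending induction every $\partial_j$ preserves $I$. If $I$ contains a nonzero $F$, it therefore contains all partial derivatives of $F$. These have no common zero on $K_n$, so $I=R$.

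\begin{thebibliography}{99}
\bibitem{And} Y. Andr\'e, \emph{Diff\'erentielles non commutatives et th\'eorie de Galois diff\'erentielle ou aux diff\'erences}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 685--739.
\bibitem{BM} E. Beggs and S. Majid, \emph{Quantum Riemannian Geometry}, Springer, 2020.
\bibitem{CD} A. Connes and M. Dubois-Violette, \emph{Noncommutative finite-dimensional manifolds. I}, Comm. Math. Phys. 230 (2002), 539--579.
\bibitem{CL} A. Connes and G. Landi, \emph{Noncommutative manifolds, the instanton algebra and isospectral deformations}, Comm. Math. Phys. 221 (2001), 141--159.
\bibitem{CR} A. Connes and M. A. Rieffel, \emph{Yang--Mills for non-commutative two-tori}, Contemp. Math. 62 (1987), 237--266.
\bibitem{Cou} K. Coulembier, \emph{Tannakian categories in positive characteristic}, Duke Math. J. 169 (2020), 3167--3219.
\bibitem{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, Lecture Notes in Math. 900, Springer, 1982, 101--228.
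\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor Categories}, Amer. Math. Soc., 2015.
\bibitem{Gho1} A. Ghobadi, \emph{Hopf algebroids, bimodule connections and noncommutative geometry}, arXiv:2001.08673.
\bibitem{Gho2} A. Ghobadi, \emph{Isotopy quotients of Hopf algebroids and the fundamental groupoid of digraphs}, arXiv:2108.07525.
\bibitem{Li} H. Li, \emph{$\theta$-deformations as compact quantum metric spaces}, arXiv:math/0311500.
\bibitem{MR} B. Mesland and A. Rennie, \emph{Existence and uniqueness of the Levi-Civita connection on noncommutative differential forms}, arXiv:2403.13735.
\bibitem{NS} R. Nest and R. D. Svegstrup, \emph{Classification of connections on higher-dimensional non-commutative tori}, arXiv:0712.1472.
\bibitem{Rie} M. A. Rieffel, \emph{Compact quantum metric spaces}, Contemp. Math. 365 (2004), 315--330.
\bibitem{Sch} L. B. Schweitzer, \emph{A short proof that $M_n(A)$ is local if $A$ is local and Fr\'echet}, Internat. J. Math. 3 (1992), 581--589.
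\bibitem{vSW} W. D. van Suijlekom and J. Winkel, \emph{The fundamental group of a noncommutative space}, arXiv:1910.10127.
\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.
\bibitem{Wib} M. Wibmer, \emph{A remark on torsors for affine group schemes}, arXiv:2203.16115.
\end{thebibliography}

\end{document}
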